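\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Canonical curves and their intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51 (primary), 14N05, 14H45 (secondary)}
\keywords{canonical curves, quadrics, Clifford index, ruled surfaces}

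\begin{abstract}
The theorems of Petri and B\'ezout imply that two canonical curves of genus $g\geq 10$ in $\PP^{g-1}$ have at most $4g-4$ points in common. In this paper we determine, for $g\geq 23$, all pairs of canonical curves whose intersection has length at least $3g+4$. Either both curves are trigonal and lie on the same scroll, or both are double covers of one curve of genus $\gamma\leq g/8$ and lie on the same ruled surface. The length is then exactly $3g+6$ or $4g+4-8\gamma$, respectively, and all of these values occur. The proof rests on a lower bound, in terms of special divisors, for the number of quadrics which contain one curve but not the other.
\end{abstract}

\maketitle

\section{Introduction}

Two curves in a projective space of dimension at least three are usually disjoint. When they meet in many points, one expects the reason to be a surface of small degree which contains both. This leads to the problem of finding the large intersection numbers of curves with given invariants, together with the surfaces which account for them. In this article we treat canonical curves, that is, smooth non-hyperelliptic curves of genus $g$ embedded in $\PP^{g-1}$ by their differentials. For them the problem also asks how many points of a curve are needed to single it out among all canonical curves.

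For curves in $\PP^3$, Diaz \cite{Dia86} bounded the number of common points in terms of the degrees and related the extremal case to quadric surfaces, and Hartshorne and Mir\'o-Roig \cite{HM15} studied the arithmetically Cohen--Macaulay case. For canonical curves of genus $g\geq 7$, Petri's theorem gives the bound $\max(4g-4,\,3g+6)$, which Pflaum \cite{Pfl87} and Torres \cite{Tor97} used to recover curves from their Weierstrass points. We know of no earlier description of the pairs with between $3g+6$ and $4g-4$ common points. Two neighbouring theories suggest what to expect. Hartshorne \cite{Har69} and Reid \cite{Rei86} described curves of large self-intersection, but there the surface is given in advance. The first-order version of the problem concerns the surjectivity of Gaussian maps, for which Bertram, Ein and Lazarsfeld \cite{BEL91} proved bounds of the shape $4g$ minus a multiple of the Clifford index.

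We solve the problem for intersections of length at least $3g+4$ in every genus $g\geq 23$, with no generality assumption on either curve. The lengths which occur in this range are precisely
\[
3g+6\qquad\text{and}\qquad 4g+4-8\gamma\quad\text{for } 1\leq\gamma\leq g/8,
\]
and in each case the two curves lie on a common surface ruled by lines; see Theorem~\ref{thm:main}. In Section~\ref{sec:ruled} we construct these pairs and compute their intersections. In Section~\ref{sec:quadrics} we bound the number of quadrics which two canonical curves can share; see Proposition~\ref{prop:key}. Finally, in Section~\ref{sec:identify} we show that there are no other pairs. The statement is false in genus $15$, and we leave the genera $16\leq g\leq 22$ open.

The main difficulty is that no common surface is available at the outset. This is where special divisors come in. The quadrics through the second curve cut out a linear series on the first, whose degree is small when the intersection is large. We apply Proposition~\ref{prop:key} to this very series. If it is birational, its dimension turns out to be too large for Castelnuovo's bound. If it is not, its fibers span the lines of the surface that we are looking for.

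\section{Definitions and notations}\label{sec:notation}

We fix our notation and collect the published results on which the proofs depend.

\begin{convention}
We work over $\CC$ and assume $g\geq 11$. We write $\PP:=\PP^{g-1}$ and $W:=H^0(\PP,\OO(1))$. Throughout, $C$ and $C'$ are two distinct smooth canonical curves of genus $g$ in $\PP$, with canonical bundles $K$ and $K'$. Restriction identifies $W$ with both $H^0(K)$ and $H^0(K')$. Line bundles are written additively.
\end{convention}

\subsection{General notions}

The \emph{Clifford index} of a line bundle $N$ on $C$ is
\[
\Cliff(N):=\deg N-2\big(h^0(N)-1\big)=\Cliff(K-N).
\]
We call $N$ \emph{primitive} if $N$ and $K-N$ are base point free and each has at least two independent sections. We call a base point free bundle $N$ \emph{birational} if $|N|$ maps $C$ birationally onto its image. The multiplication map
\[
\mu_N\colon H^0(N)\times H^0(K-N)\longrightarrow W
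\]
is a matrix of linear forms which has rank at most one at every point of $C$. Note that $\mu_N(v,u)\neq0$ whenever $v\neq0$ and $u\neq0$.

The following facts can be found in \cite[Chapter III]{ACGH}. The space $I_2(C)$ of quadrics through $C$ has dimension $\binom{g-2}{2}$. If $C$ is not trigonal, then $I_2(C)$ generates the ideal of $C$ and no three points of $C$ are collinear. A general hyperplane section of an irreducible nondegenerate curve is in linearly general position. If $N$ is birational of degree $n$ with $h^0(N)=r+1$, then the monodromy group of a general divisor in $|N|$ is the symmetric group $S_n$, and \emph{Castelnuovo's bound} holds:
\begin{equation}\label{eq:castelnuovo}
g\leq m(n-1)-\binom{m+1}{2}(r-1),\qquad m:=\Big\lfloor\frac{n-1}{r-1}\Big\rfloor .
\end{equation}
We also use that for $n\geq7$ a subgroup of index at most $n$ in $S_n$ either contains $A_n$ or is the stabilizer of a point \cite[Section 5.2]{DM96}.

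\begin{theorem}[{\cite[Sections 2 and 6]{Sch86}}]\label{thm:scroll}
Let $C$ have gonality $k\in\{3,4\}$ and let $N$ be a pencil of degree $k$. The locus where $\mu_N$ has rank at most one is the image of a projective bundle $X=\PP(E)$ over $\PP^1$, where $E$ has rank $k-1$ and degree $g-k+1$. The map $X\to\PP$ is an embedding away from the locus where $\mu_N$ vanishes. Let $h$ and $f$ be the hyperplane class and the fiber class of $X$.
\begin{enumerate}
\item[(i)] If $k=3$, then $C$ has class $3h-(g-4)f$ on $X$.
\item[(ii)] If $k=4$, then $C$ is the complete intersection of divisors $Y_i\in|2h-\beta_if|$ on $X$, where $\beta_1\geq\beta_2$ and $\beta_1+\beta_2=g-5$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Voi88,Sch91}}]\label{thm:N2}
If a canonical curve of genus $g\geq11$ has gonality at least $5$, then the syzygies among the quadrics generating its ideal are generated by linear syzygies.
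\end{theorem}

\subsection{Pairs of canonical curves}

\begin{definition}
Let $Z:=C\cap C'$ be the scheme-theoretic intersection, which is an effective divisor on either curve. We denote its length by $\ell$ and set
\[
e:=\binom{g-2}{2}-\dim\big(I_2(C)\cap I_2(C')\big).
\]
\end{definition}

Thus $e$ is the dimension of the restriction of $I_2(C)$ to $C'$, and also that of the restriction of $I_2(C')$ to $C$. The latter is a subspace of $H^0(2K-Z)$, and
\begin{equation}\label{eq:degree}
\deg(2K-Z)=4g-4-\ell .
\end{equation}

\section{Canonical curves on ruled surfaces}\label{sec:ruled}

In this section we construct pairs which meet in many points. We then show that a common ruled surface determines the length of the intersection.

\begin{example}\label{ex:trigonal}
Let $C$ be trigonal and let $X$ be its scroll, which is a smooth surface in $\PP$. We have $h^2=g-2$, so
\[
C^2=9(g-2)-6(g-4)=3g+6 .
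\]
As $C^2\geq 2g$ and $H^1(\OO_X)=0$, the system $|C|$ is base point free. Since $K_X+C=h$, a general member $C'$ of $|C|$ is a canonical curve. It meets $C$ in $3g+6$ distinct points.
\end{example}

\begin{example}\label{ex:double}
Let $B$ be a curve of genus $\gamma$ with $1\leq\gamma\leq g/8$, and let $\eta$ be a line bundle of degree $g+1-2\gamma$ on $B$. Let $t$ be the tautological section on the total space of $\eta$. The sections in
\[
H^0(K_B+\eta)\oplus t\cdot H^0(K_B)
\]
embed this total space into $\PP$. For general $s,s'\in H^0(2\eta)$, the equations $t^2=s$ and $t^2=s'$ define smooth double covers of $B$ of genus $g$, and on each of them the sections above form the complete canonical system. The two curves meet in the $4\deg\eta=4g+4-8\gamma$ points over the zeros of $s-s'$.
\end{example}

\begin{lemma}\label{lem:ruled}
Suppose that $C'$ is not trigonal. Let $\pi\colon C\to B$ be a double cover of a curve of genus $\gamma$, and let $L_y$ be the line spanned by the fiber over $y\in B$. Assume that $L_y\cap C'$ has length two for general $y$, and that $2\gamma\leq g$ or $e\geq2$. Then there is a double cover $C'\to B$ whose fibers span the same lines $L_y$, and
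\[
\ell=4g+4-8\gamma .
\]
\end{lemma}

\begin{proof}
The rank two bundle $\pi_*K$ is generated by $W$ and has degree $g+2\gamma-3$. Let $p\colon S\to B$ be the associated ruled surface, let $\psi\colon S\to\PP$ be the morphism given by $W$, and let $h:=\psi^*\OO(1)$. Then $h^2=g+2\gamma-3$, the fibers of $p$ map isomorphically to the lines $L_y$, and the embedding of $C$ into $\PP$ factors through $S$.

The scheme $\psi^{-1}(C')$ has length two on the generic fiber of $p$. Let $\Sigma\subseteq S$ be the closure of this subscheme of the generic fiber, and let $\sigma$ be its equation. Then $2h\sim\Sigma+p^*D$ for a divisor $D$ on $B$, and every $q\in I_2(C')$ satisfies $\psi^*q=\sigma\cdot p^*s_q$ for some $s_q\in H^0(D)$. The curve $C'$ is cut out by quadrics and contains no line, so the sections $s_q$ have no common zero. Hence $\psi^{-1}(C')=\Sigma$ as schemes, and
\[
\ell=C\cdot\Sigma=4g-4-2\deg D .
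\]
Moreover $\deg D\geq0$, and $\deg D=0$ implies $e\leq1$.

The set $\psi(\Sigma)$ is infinite. Indeed, a finite subset of $C'$ supports only finitely many subschemes of $C'$ of length two, whereas there are infinitely many lines $L_y$. So a component of $\Sigma$ dominates $C'$. This component is not a section of $p$ because $\gamma<g$. Therefore $\Sigma$ is integral. If $\delta$ is its degree over $C'$, then
\[
\delta(2g-2)=h\cdot\Sigma=2(g+2\gamma-3)-\deg D .
\]
Suppose that $\delta\geq2$. Then $\deg D\leq 4\gamma-2g-2$. As $2\gamma\leq g+1$ by the Riemann--Hurwitz formula, we get $2\gamma=g+1$ and $\deg D=0$, contrary to our assumption. Thus $\delta=1$ and $\deg D=4\gamma-4$. The finite birational map $\Sigma\to C'$ is an isomorphism, and $p|_\Sigma$ is the desired double cover.
\end{proof}

\section{Special divisors and common quadrics}\label{sec:quadrics}

In this section we use a line bundle on $C$ to bound $e$ from below. There are two cases, according to the rank of its matrix $\mu_N$ on $C'$.

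\subsection{Transferring a line bundle}

\begin{lemma}\label{lem:rank}
Let $N$ be a line bundle on $C$ and let $b:=h^0(K-N)$. If $\mu_N$ has rank at least two at a general point of $C'$, then $e\geq b-1$.
\end{lemma}

\begin{proof}
Set $U:=H^0(K-N)$. Choose $v_1,v_2\in H^0(N)$ whose rows are independent at a general point of $C'$. These rows define a map $U\otimes\OO_{C'}\to K'\oplus K'$. Its image $G$ is a bundle of rank two generated by $U$, and $U\to H^0(G)$ is injective since $C'$ is nondegenerate. A general $u_0\in U$ has no zero as a section of $G$. Hence $u_0\wedge u$ vanishes on $C'$ only if $u\in\CC u_0$. But $u_0\wedge u$ is the restriction of
\[
\mu_N(v_1,u_0)\,\mu_N(v_2,u)-\mu_N(v_2,u_0)\,\mu_N(v_1,u)\in I_2(C).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $N$ be primitive and suppose that $e<h^0(K-N)-1$. Then there are a base point free bundle $N'$ on $C'$ with $\deg N'=\deg N$ and isomorphisms
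\[
H^0(N)\to H^0(N'),\ v\mapsto v',\qquad H^0(K-N)\to H^0(K'-N'),\ u\mapsto u',
\]
such that $\mu_N(v,u)$ restricts to $v'u'$ on $C'$.
\end{lemma}

\begin{proof}
Set $V:=H^0(N)$ and $U:=H^0(K-N)$. By Lemma~\ref{lem:rank}, the image of the map $V\otimes\OO_{C'}\to U^*\otimes K'$ given by $\mu_N$ is a line bundle $N'$, generated by $V$. The inclusion $N'\to U^*\otimes K'$ gives a map $U\to H^0(K'-N')$, and $\mu_N(v,u)$ restricts to $v'u'$. Both $v\mapsto v'$ and $u\mapsto u'$ are injective since $C'$ is nondegenerate.

In particular $e<h^0(K'-N')-1$. We may therefore repeat this construction for $N'$, with the two curves exchanged. It yields a line bundle $N''$ on $C$ and injections
\[
V\subseteq H^0(N')\subseteq H^0(N''),\qquad U\subseteq H^0(K'-N')\subseteq H^0(K-N''),
\]
under which the product of $v\in V$ and $u\in U$ is still $vu\in H^0(K)$. These products have no common zero because $N$ is primitive. Hence $V$ generates $N''$. The ratios of elements of $V$ are the same in $N''$ as in $N$, so $N''\cong N$. All four inclusions are therefore equalities, and Riemann--Roch gives $\deg N'=\deg N$.
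\end{proof}

\subsection{Constructing quadrics}

For a line bundle $L$ on $C$, we denote by $\kappa(L)$ the corank of the multiplication map $H^0(K)\otimes H^0(L)\to H^0(K+L)$. The next lemma is known from Green's work on Koszul cohomology \cite{Gre84}. We include a direct proof.

\begin{lemma}\label{lem:corank}
Let $L$ be base point free with $b:=h^0(L)\geq2$. Then $\kappa(L)\leq b-2$, and $\kappa(L)=0$ unless $L=(b-1)A$ for a base point free pencil $A$.
\end{lemma}

\begin{proof}
Let $u_0\in H^0(L)$ be general, with reduced divisor $\Delta$. Taking the residues of $s/u_0$ identifies $H^0(K+L)/u_0H^0(K)$ with the vectors in $\CC^\Delta$ of sum zero. So $\kappa(L)+1$ is the dimension of the space of functions $\varphi\colon\Delta\to\CC$ such that
\[
\sum_{x\in\Delta}\varphi(x)\Res_x\frac{\omega u}{u_0}=0\quad\text{for all }\omega\in H^0(K),\ u\in H^0(L).
\]
By Serre duality, this condition says that multiplication by $\varphi$ preserves the space $H^0(L)|_\Delta$ of dimension $b-1$. Evaluation at $x\in\Delta$ is then an eigenvector of the transposed endomorphism, with eigenvalue $\varphi(x)$.

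Let $Y\subseteq\PP^{b-1}$ be the image of $C$ under $|L|$. The eigenvectors above represent the points of a general hyperplane section of $Y$, and $\varphi$ factors through this section. If $\deg Y\geq b$, there are $b$ eigenvectors in linearly general position, so the endomorphism is a scalar and $\varphi$ is constant. Otherwise $Y$ is a rational normal curve of degree $b-1$. Then $L=(b-1)A$, and the functions $\varphi$ form a space of dimension at most $b-1$.
\end{proof}

We can now prove the main estimate. As in Castelnuovo's argument, the quadrics are products of two linear forms. We construct them on the span of a special divisor in place of a hyperplane.

\begin{proposition}\label{prop:key}
Let $N$ be primitive and birational of degree $n\geq7$. Then
\[
e\ \geq\ \min\big(\,h^0(K-N)-1,\ \ \Cliff(N)-1-\kappa(K-N)\,\big).
\]
\end{proposition}

\begin{proof}
Set $V:=H^0(N)$, $U:=H^0(K-N)$, $r:=\dim V-1$ and $c:=\Cliff(N)=n-2r$. We may assume that $c\geq2$ and $e<\dim U-1$, so that Lemma~\ref{lem:transfer} applies. Let $v\in V$ be general, and let $\Gamma\subseteq C$ and $\Gamma'\subseteq C'$ be the divisors of $v$ and $v'$. Each consists of $n$ distinct points outside $Z$. In particular they are disjoint.

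The subspace $vU=\mu_N(v,U)$ of $W$ is the space of linear forms vanishing on $\Gamma$. By Lemma~\ref{lem:transfer}, it is also the space of linear forms vanishing on $\Gamma'$. Hence $\Gamma$ and $\Gamma'$ span the same linear space $\Lambda$, of dimension
\[
t:=n-r-1=r+c-1 .
\]
For any $r$ points $T\subseteq\Gamma$ we have $h^0(N-T)=1$ by general position. The geometric Riemann--Roch theorem shows that $\Gamma\setminus T$ is linearly independent. Thus any $t+1$ points of $\Gamma$ form a basis of $\Lambda$, and any set $A\subseteq\Gamma$ of $t$ points spans a hyperplane $\langle A\rangle$ of $\Lambda$.

We claim that no point $z\in\Gamma'$ lies on any of the hyperplanes $\langle A\rangle$. Let $v$ vary in a dense open subset of $V$ over which the properties above hold and the incidences $z\in\langle A\rangle$ are locally constant. The monodromy group acts on $\Gamma$ and $\Gamma'$, preserves these incidences, and surjects onto the symmetric group of $\Gamma$. The stabilizer of $z$ has index at most $n$, and so has its image in the symmetric group of $\Gamma$. This image therefore contains all even permutations of $\Gamma\setminus\{x_0\}$ for some $x_0\in\Gamma$. Suppose now that $z\in\langle A\rangle$.

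If $x_0\notin A$, then $z$ lies on the span of any $t$ points of $\Gamma\setminus\{x_0\}$. This set contains a basis of $\Lambda$, whose coordinate hyperplanes have no common point, a contradiction. If $x_0\in A$, then $z$ lies on the span of any $t$ points of $\Gamma$ which include $x_0$. Using a basis which contains $x_0$, we find $z=x_0$, again a contradiction. This proves the claim.

Choose independent points $z_1,\ldots,z_{c-1}\in\Gamma'$ and complete them to a basis of $\Lambda$ by a set $T$ of $r+1$ points of $\Gamma$. Then $\Gamma\setminus T$ has $t$ points. Let $\lambda_0\in W$ cut out the hyperplane $\langle\Gamma\setminus T\rangle$ on $\Lambda$. For $1\leq j\leq c-1$, let $\lambda_j\in W$ vanish at every point of the basis except $z_j$. The quadric $\lambda_0\lambda_j$ vanishes on $\Gamma$ and at $z_i$ for $i\neq j$. By the claim, it does not vanish at $z_j$. So these quadrics span a space $Q$ of dimension $c-1$ on which restriction to $\Gamma'$ is injective.

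The restriction of $Q$ to $C$ lies in $v\cdot H^0(2K-N)$. In this space, the image of $W\cdot vU\subseteq\Sym^2W$ has codimension $\kappa:=\kappa(K-N)$. Hence the quadrics in some subspace of $Q$ of codimension at most $\kappa$ can be moved into $I_2(C)$ by subtracting elements of $W\cdot vU$. This does not change their restrictions to $\Lambda$. We conclude that the restriction of $I_2(C)$ to $\Gamma'\subseteq C'$ has dimension at least $c-1-\kappa$.
\end{proof}

\begin{example}\label{ex:septics}
Let $C$ and $C'$ be two general plane septics, embedded in $\PP^{14}$ by the quartic forms. Here $g=15$ and $\ell=49$. The quadrics through $C$ restrict to the octic multiples of its equation, so $e=3$. For $N=\OO_C(2)$ we have $h^0(K-N)=6$, $\Cliff(N)=4$ and $\kappa(K-N)=0$. Proposition~\ref{prop:key} is therefore an equality.
\end{example}

\section{Identifying the common surface}\label{sec:identify}

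We now show that the pairs of Section~\ref{sec:ruled} are the only ones with a large intersection.

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be distinct smooth canonical curves of genus $g\geq23$ in $\PP^{g-1}$ whose intersection has length $\ell\geq3g+4$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Both curves are trigonal, they lie on the same rational normal surface scroll, and $\ell=3g+6$.
\item[(ii)] Both curves are double covers of a curve $B$ of genus $\gamma$ with $1\leq\gamma\leq g/8$, their fibers over each point of $B$ span the same line, and $\ell=4g+4-8\gamma$.
\end{enumerate}
Conversely, each of these values is attained by two curves meeting in $\ell$ distinct points.
\end{theorem}

The converse is given by Examples~\ref{ex:trigonal} and~\ref{ex:double}. In the next two subsections we assume that $g\geq23$ and $\ell\geq3g+4$. Equation~\eqref{eq:degree} and Clifford's theorem then give
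\begin{equation}\label{eq:small}
\deg(2K-Z)\leq g-8\qquad\text{and}\qquad e\leq\frac{g-6}{2}.
\end{equation}
Note that (ii) holds whenever Lemma~\ref{lem:ruled} applies. Indeed, $\gamma\geq1$ because $C$ is not hyperelliptic, and $8\gamma\leq g$ follows from the formula for $\ell$.

\subsection{Trigonal and tetragonal curves}

\begin{proposition}\label{prop:small}
If one of the two curves has gonality at most $4$, then \textup{(i)} or \textup{(ii)} holds.
\end{proposition}

\begin{proof}
Let $C$ be the curve of smaller gonality $k\in\{3,4\}$ and let $N$ be a pencil of degree $k$ on it. A base point of $K-N$ would give a $g^2_{k+1}$, which does not exist on a non-hyperelliptic curve of genus at least $7$. So $N$ is primitive. By \eqref{eq:small},
\[
h^0(K-N)-1=g-k>e .
\]
By Lemma~\ref{lem:transfer}, the curve $C'$ lifts to the bundle $X$ of Theorem~\ref{thm:scroll}, with $C'\cdot h=2g-2$ and $C'\cdot f=k$. The matrix $\mu_N$ vanishes nowhere on $C$, so we may compute $Z$ on $X$.

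If $k=3$, then $C'$ is numerically equivalent to $C$ on the surface $X$. Thus $\ell=C^2=3g+6$ and (i) holds.

Let $k=4$. Then $C'\cdot Y_i=4g-4-4\beta_i$. Since $2\beta_1\geq g-5$, we have $C'\cdot Y_1\leq2g+6<\ell$. Hence $C'\subseteq Y_1$ and $\ell=4g-4-4\beta_2$. This gives $4\beta_2\leq g-8$, that is, $4\beta_1\geq3g-12$. The discriminant of the conic bundle $Y_1\to\PP^1$ is a section of a line bundle of degree
\[
2(g-3)-3\beta_1\leq\frac{12-g}{4}<0 .
\]
So the general conic is singular. It contains four points of $C$ and four points of $C'$, and neither curve has three collinear points. It therefore consists of two lines, each of which contains exactly two points of each curve.

These pairs of points define a double cover $\pi\colon C\to B$, say of a curve of genus $\gamma$, whose general line $L_y$ meets $C'$ in length two. The ruled surface $\PP(\pi_*K)$ maps birationally onto the image of a component of $Y_1$. Comparing degrees, we get
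\[
g+2\gamma-3\leq h^2\cdot Y_1=2(g-3)-\beta_1 .
\]
Hence $2\gamma\leq g$, and Lemma~\ref{lem:ruled} applies.
\end{proof}

\subsection{Curves of higher gonality}

From now on both curves have gonality at least $5$. Let $q=(q_1,\ldots,q_s)$ be a basis of $I_2(C')$ and let $\Phi\colon\PP\setminus C'\to\PP^{s-1}$ be the map it defines. The following description of the fibers of $\Phi$ goes back to Hulek, Katz and Schreyer \cite{HKS92} and to Vermeire \cite{Ver01}.

\begin{lemma}\label{lem:fibers}
The closure of a nonempty fiber of $\Phi$ is either a point or a line which meets $C'$ in length two.
\end{lemma}

\begin{proof}
Let $R$ be the matrix of linear syzygies, so that $qR=0$. By Theorem~\ref{thm:N2}, at each point $x\notin C'$ the left kernel of $R(x)$ is spanned by $q(x)$. The fiber through $x$ is therefore the complement of $C'$ in the linear space
\[
\Lambda_x:=\{x'\in\PP: q(x)R(x')=0\}.
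\]
On $\Lambda_x$ all $q_i$ are multiples of a single nonzero quadratic form, and this form cuts out $C'\cap\Lambda_x$. As $C'$ contains no line and no conic, we have $\dim\Lambda_x\leq1$.
\end{proof}

\begin{proposition}\label{prop:birational}
The restriction of $\Phi$ to $C$ is not birational onto its image.
\end{proposition}

\begin{proof}
Suppose that it is. Let $M$ be the line bundle of the moving part of the series cut on $C$ by $I_2(C')$. Then $M$ is birational. Set $r_0:=h^0(M)-1\geq2$ and $b:=h^0(K-M)$. By \eqref{eq:small} and Riemann--Roch,
\[
\deg M\leq g-8,\qquad e\leq r_0+1,\qquad b\geq r_0+8 .
\]

We first pass to a primitive bundle. Let $F$ be the base divisor of $|K-M|$ and set $N:=M+F$. Then $K-N$ is base point free with $b$ independent sections, and $h^0(N)=h^0(M)+\deg F$. This equality shows that no point of $F$ is a base point of $N$, and no other point is one because $M$ is base point free. So $N$ is primitive and birational. Write $n:=\deg N$, $r:=h^0(N)-1$ and $c:=n-2r$. Then
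\[
r\geq r_0,\qquad 0\leq c\leq\deg M-2r_0,\qquad g=b+r+c .
\]
A plane projection shows that $n\geq9$, since $g\geq23$. As $b-1>e$, Proposition~\ref{prop:key} gives
\[
e\geq c-1-\kappa(K-N).
\]

Suppose that $K-N=(b-1)A$ for a pencil $A$. Then $c=(\deg A-2)(b-1)\geq3(b-1)$, and Lemma~\ref{lem:corank} gives $e\geq2b-2$, which is absurd. Hence $\kappa(K-N)=0$ by the same lemma, and
\[
c\leq e+1\leq r_0+2 .
\]
It follows that $g-8\geq\deg M\geq2r_0+c\geq3c-4$ and that $b\geq c+6$. In summary,
\begin{equation}\label{eq:three}
g\geq3c+4,\qquad g\geq r+2c+6,\qquad n\leq3r+2 .
\end{equation}

We compare this with Castelnuovo's bound \eqref{eq:castelnuovo}, in which $m\geq2$ because $n\geq2r$. For $m=2$ the bound reads $g\leq r+2c+1$, and for $m=3$ it reads $g\leq3c+3$. Both contradict \eqref{eq:three}. For $m\geq4$ we have $4r-3\leq n\leq3r+2$, so $r\leq5$. This leaves the following possibilities:
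\[
\begin{array}{c|cccc}
r&2&3&4&5\\\hline
n&\leq8&\leq11&\leq14&17\\
g&\leq21&\leq20&\leq22&\leq24
\end{array}
\]
The first three contradict $g\geq23$. In the last one $c=7$, so that $g\geq25$ by \eqref{eq:three}, a contradiction as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:small} we may assume that both curves have gonality at least $5$. By Lemma~\ref{lem:fibers}, each fiber of $\Phi|_C$ lies on a line and so has at most two points. In particular $\Phi|_C$ is not constant, which means that $e\geq2$. By Proposition~\ref{prop:birational}, the map $\Phi|_C$ induces a double cover $C\to B$ of the normalization of its image. The line spanned by a general fiber meets $C'$ in length two by Lemma~\ref{lem:fibers}. Lemma~\ref{lem:ruled} now gives (ii).
\end{proof}

\begin{corollary}
Let $C$ be a canonical curve of genus $g\geq23$ which is not a double cover of a curve of genus at most $g/8$. Then $C$ is the only canonical curve through any $3g+7$ of its points. If $C$ is not trigonal, then any $3g+4$ points suffice.
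\end{corollary}

\begin{remark}
Some restriction on the genus is necessary. The septics of Example~\ref{ex:septics} meet in $49=3g+4$ points, but they are neither trigonal nor double covers. For $16\leq g\leq22$, our argument goes through up to the table in the proof of Proposition~\ref{prop:birational}, where it does not exclude the birational series with $r\leq4$. We know of no pair of curves in these genera which realizes one of them.
\end{remark}

\begin{conjecture}
Theorem~\ref{thm:main} holds for all $g\geq16$.
\end{conjecture}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BEL91]{BEL91} A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Surjectivity of Gaussian maps for line bundles of large degree on curves}, in: Algebraic Geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991, 15--25.

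\bibitem[Dia86]{Dia86} S.~Diaz, \emph{Space curves that intersect often}, Pacific J. Math. 123 (1986), 263--267.

\bibitem[DM96]{DM96} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Grad. Texts in Math. 163, Springer, 1996.

\bibitem[Gre84]{Gre84} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[Har69]{Har69} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969), 111--125.

\bibitem[HM15]{HM15} R.~Hartshorne and R.~M.~Mir\'o-Roig, \emph{On the intersection of ACM curves in $\PP^3$}, J. Pure Appl. Algebra 219 (2015), 3195--3213.

\bibitem[HKS92]{HKS92} K.~Hulek, S.~Katz and F.-O.~Schreyer, \emph{Cremona transformations and syzygies}, Math. Z. 209 (1992), 419--443.

\bibitem[Pfl87]{Pfl87} U.~Pflaum, \emph{The canonical constellations of $k$-Weierstrass points}, Manuscripta Math. 59 (1987), 21--34.

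\bibitem[Rei86]{Rei86} M.~Reid, \emph{Surfaces of small degree}, Math. Ann. 275 (1986), 71--80.

\bibitem[Sch86]{Sch86} F.-O.~Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. 275 (1986), 105--137.

\bibitem[Sch91]{Sch91} F.-O.~Schreyer, \emph{A standard basis approach to syzygies of canonical curves}, J. Reine Angew. Math. 421 (1991), 83--123.

\bibitem[Tor97]{Tor97} F.~Torres, \emph{On the constellations of Weierstrass points}, Arch. Math. 68 (1997), 139--143.

\bibitem[Ver01]{Ver01} P.~Vermeire, \emph{Some results on secant varieties leading to a geometric flip construction}, Compositio Math. 125 (2001), 263--282.

\bibitem[Voi88]{Voi88} C.~Voisin, \emph{Courbes t\'etragonales et cohomologie de Koszul}, J. Reine Angew. Math. 387 (1988), 111--121.

\end{thebibliography}

\end{document}
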